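\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,upgreek,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\io}{\upiota}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathbf{D}^{\mathrm{perf}}}
\newcommand{\pf}{{\mathrm{perf}}}
\newcommand{\thick}{\mathbf{thick}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\SOD}{SOD}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{renumerate}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}

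\title[Semiorthogonal decompositions of principal divisors]%
{Semiorthogonal decompositions of principal divisors:\\[1ex]an elementary proof of the extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Kuznetsov and Shinder on a principal divisor in a smooth variety.
The theorem matches admissible subcategories of the bounded derived category of the divisor,
of its category of perfect complexes, and of the category of complexes on the ambient variety supported on it.
The proof uses two distinguished triangles and the standard truncation,
and needs no enhancements, duality, representability theorems, or unbounded derived categories.
It applies to any principal divisor in a regular separated noetherian scheme.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

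Let~$\cX$ be a regular separated noetherian scheme and let~$\io \colon X \hookrightarrow \cX$ be a {\sf principal divisor},
i.e., an effective Cartier divisor with~$\cO_\cX(X) \cong \cO_\cX$.
In this paper we compare semiorthogonal decompositions of three categories:
the bounded derived category~$\Db(X)$ of coherent sheaves, its subcategory~$\Dp(X)$ of perfect complexes,
and the subcategory~$\Db_X(\cX) \subset \Db(\cX)$ of complexes with cohomology supported on the closed subset~$X$.
All objects of~$\Db(\cX)$ are perfect, so the three categories are related by functors
\begin{equation*}
\Db(X) \xrightarrow{\ \io_*\ } \Db_X(\cX) \xrightarrow{\ \io^*\ } \Dp(X) \subset \Db(X).
\end{equation*}

\subsection{The extension theorem}

Following~\cite{KS}, we consider three operations on subcategories:
\begin{equation*}
\Upsilon_{\io_*}(\cA) \coloneqq \thick(\io_*\cA),
\qquad
\Upsilon_{\io^*}(\cA) \coloneqq \thick(\io^*\cA),
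\qquad
\Upsilon^\pf(\cA) \coloneqq \cA \cap \Dp(X).
\end{equation*}
Let~$\SOD(\cT)$ be the set of all two-component semiorthogonal decompositions of a triangulated category~$\cT$,
and let~$\Adm(\cT)$ be the set of its admissible subcategories.

\begin{theorem}
\label{thm:main}
Let~$X$ be a principal divisor in a regular separated noetherian scheme~$\cX$.
\begin{renumerate}
\item
\label{it:sod}
Applied to both components, the three operations take semiorthogonal decompositions to semiorthogonal decompositions.
The resulting maps
\begin{equation}
\label{eq:diagram}
\vcenter{\xymatrix{
\SOD(\Db(X)) \ar[rd]_{\Upsilon_{\io_*}} \ar[rr]^{\Upsilon^\pf} && \SOD(\Dp(X))
\\
& \SOD(\Db_X(\cX)) \ar[ur]_{\Upsilon_{\io^*}}
}}
\end{equation}
are bijective, and~$\Upsilon^\pf = \Upsilon_{\io^*} \circ \Upsilon_{\io_*}$.
\item
\label{it:adm}
The same operations give a commutative diagram of bijections
between the sets $\Adm(\Db(X))$, $\Adm(\Db_X(\cX))$, and~$\Adm(\Dp(X))$.
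\end{renumerate}
\end{theorem}

This contains the theorem of Kuznetsov and Shinder~\cite[Theorem~1.1]{KS}.
There~$\cX$ is a smooth quasiprojective variety over a perfect field, $X$ is projective and Gorenstein,
and the decompositions are assumed to have an admissible component.

\subsection{Shifting and truncating}

The difficulty in the theorem is to produce a decomposition of~$\Db(X)$ from one of the other two categories.
Given~$\Db_X(\cX) = \langle \cA, \cB \rangle$ and~$F \in \Db(X)$,
we have to lift the components~$A \in \cA$ and~$B \in \cB$ of~$\io_*F$ to bounded complexes on~$X$.

Our observation is that replacing~$F$ by the cone of the natural morphism~$\io^*B \to F$
leaves~$A$ unchanged and replaces~$B$ by~$B[2]$.
After finitely many such steps the cohomology of the second component lies entirely to the left of the cohomology of~$A$.
At that point the two components are separated by a standard truncation functor,
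and this functor is defined on~$X$ and commutes with~$\io_*$.
This is Proposition~\ref{prop:lifting}; the rest of the proof is formal.

\subsection{Relation to other work}

In~\cite{KS} the bijectivity of~$\Upsilon^\pf$ comes first, and the other two bijections are deduced from it.
It is obtained from a theory of reflexive and Gorenstein dg-categories,
applied to~$X$ by means of the representability theorem of Bondal and Van den Bergh~\cite{BvdB},
the smoothness of~$\Db(X)$ proved by Lunts~\cite{Lunts},
Orlov's characterization of perfect complexes~\cite{Orlov}, and Grothendieck duality.
We use none of this, and obtain~$\Upsilon^\pf$ last.
From~\cite[\S7]{KS} we keep the two triangles of Lemma~\ref{lem:triangles},
their use in pushing a decomposition forward, and the comparison of decompositions by inclusion.

The passage between~$\Dp(X)$ and~$\Db(X)$ was also studied, for schemes that need not be divisors,
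by Karmazyn, Kuznetsov, and Shinder~\cite[Theorem~A.1]{KKS} and Bondarko~\cite{Bondarko} in the proper case,
and by Manali Rahul~\cite{MR} without properness.
Base change of decompositions is due to Kuznetsov~\cite{K11},
and their infinitesimal extension in smooth proper families to Belmans, Okawa, and Ricolfi~\cite[\S7]{BOR}.

The closest work is that of Fushimi~\cite[Theorems~A and~B]{Fushimi}.
For a derived base change of dg-categories along a quotient of the base ring, and under mild assumptions,
it gives bijections on t-structures and semiorthogonal decompositions
between a thick subcategory and its full preimage under restriction of scalars.
This is a more general form of the bijection~$\Upsilon_{\io_*}$, with the same inverse as ours and no properness assumption;
our Corollary~\ref{cor:divisor}\ref{it:orthogonality} is a simple case of~\cite[Proposition~3.7]{Fushimi}.
The lifting in~\cite{Fushimi} follows Polishchuk~\cite{Polishchuk}:
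one passes to unbounded derived categories of dg-modules
and invokes Neeman's existence theorem for t-structures in well generated categories~\cite{N21}.
Our argument replaces this by finitely many cones and one truncation, and it treats~$\Dp(X)$ at the same time.

Attaching cones repeatedly is the usual way to construct a localization functor,
and it normally ends with a homotopy colimit, as in~\cite{N96}.
What we add is that here each step is a shift, so that a truncation can be used instead.
The facts in~\S\ref{sec:prelim} are known; we include their proofs so that the whole argument is in one place.

\subsubsection*{Notation and conventions}

Subcategories are full and closed under isomorphisms, and~$\io^*$ is the derived pullback.
A subcategory is {\sf thick} if it is triangulated and closed under direct summands;
$\thick(S)$ is the smallest thick subcategory containing~$S$.
We put~$\Hom^\bullet(T,T') \coloneqq \bigoplus_i \Hom(T,T'[i])$.
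We fix an equation~$f \in \mathrm{H}^0(\cX,\cO_\cX)$ of~$X$
and identify~$\cO_X$-modules with~$\cO_\cX$-modules killed by~$f$.

The bounded derived category of an abelian category is idempotent complete~\cite{BS}.
Hence so are~$\Db(X)$ and the thick subcategories~$\Dp(X) \subset \Db(X)$ and~$\Db_X(\cX) \subset \Db(\cX)$.

\section{Preliminaries}
\label{sec:prelim}

In this section we collect the standard facts used in the proof.

\subsection{Semiorthogonal decompositions}

A {\sf semiorthogonal decomposition}~$\cT = \langle \cA, \cB \rangle$ is a pair of triangulated subcategories
such that~$\Hom(\cB,\cA) = 0$ and every~$T \in \cT$ fits into a distinguished triangle
\begin{equation}
\label{eq:sod}
B \to T \to A \to B[1],
\qquad
A \in \cA,\ B \in \cB.
\end{equation}
Then~$\cA = \cB^\perp$ and~$\cB = {}^\perp\cA$, so both components are thick.
It also follows that \emph{nested decompositions are equal}:
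if~$\cT = \langle \cA, \cB \rangle = \langle \cA', \cB' \rangle$ with~$\cA \subset \cA'$ and~$\cB \subset \cB'$,
then~$\cA' = (\cB')^\perp \subset \cB^\perp = \cA$, and likewise~$\cB' \subset \cB$.

A triangulated subcategory is {\sf admissible} if its embedding has both adjoints.
Equivalently, it is the first component of some semiorthogonal decomposition
and the second component of some semiorthogonal decomposition~\cite[Lemma~3.1]{Bondal}.

\begin{lemma}
\label{lem:generation}
Let~$\cA$ and~$\cB$ be thick subcategories of an idempotent complete triangulated category~$\cT$.
If\/~$\Hom(\cB,\cA) = 0$ and~$\thick(\cA \cup \cB) = \cT$, then~$\cT = \langle \cA, \cB \rangle$.
\end{lemma}

\begin{proof}
We must show that the objects admitting a triangle~\eqref{eq:sod} form a thick subcategory.
They are clearly closed under shifts.
Given two such triangles, we have~$\Hom(B,B') \cong \Hom(B,T')$,
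so a morphism~$T \to T'$ lifts uniquely to a morphism~$B \to B'$.
The $3 \times 3$ lemma~\cite[Proposition~1.1.11]{BBD} then gives a triangle~\eqref{eq:sod} for~$\Cone(T \to T')$.

If~$T = T_1 \oplus T_2$, the lift to~$B$ of the projector onto~$T_1$ is idempotent by uniqueness.
Splitting it, we write~$B \to T$ as a direct sum of morphisms~$B_i \to T_i$.
The objects~$B_i$ are summands of~$B$ and the cones are summands of~$A$, so each~$T_i$ admits a triangle~\eqref{eq:sod}.
\end{proof}

\subsection{Two triangles}

The morphism~$\theta$ in the next lemma is the classical cohomology operator of a hypersurface, cf.~\cite{Eisenbud}.

\begin{lemma}
\label{lem:triangles}
For~$G \in \Db_X(\cX)$ and~$F \in \Db(X)$ there are distinguished triangles
\begin{gather}
\label{eq:unit}
G \xrightarrow{\ f\ } G \xrightarrow{\ \eta\ } \io_*\io^*G \longrightarrow G[1],
\\
\label{eq:counit}
F[1] \longrightarrow \io^*\io_*F \longrightarrow F \xrightarrow{\ \theta\ } F[2],
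\end{gather}
where~$\eta$ is the unit of adjunction.
\end{lemma}

\begin{proof}
If~$Q$ is a bounded above flat resolution of~$G$, then~$f$ is injective on~$Q$,
the complex~$Q/fQ$ represents~$\io^*G$, and~$\eta$ is the projection~$Q \to Q/fQ$.
This gives~\eqref{eq:unit}.

Now take~$G = \io_*F$ and choose~$Q \to \io_*F$ termwise surjective.
Its kernel~$N$ is acyclic and contains~$fQ$, so we have exact sequences of complexes of~$\cO_X$-modules
\begin{equation*}
0 \to N/fQ \to Q/fQ \to F \to 0,
\qquad
0 \to fQ/fN \to N/fN \to N/fQ \to 0.
\end{equation*}
Since~$f$ is injective on~$Q$ and~$N$, we have~$fQ/fN \cong Q/N \cong F$, and~$N/fN$ is acyclic.
The second sequence therefore gives~$N/fQ \cong F[1]$ in the derived category of~$X$, and the first gives~\eqref{eq:counit}.
\end{proof}

\begin{corollary}
\label{cor:divisor}
Let~$F, F' \in \Db(X)$, $G \in \Db_X(\cX)$, and~$P \in \Dp(X)$. Then
\begin{renumerate}
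\item
\label{it:orthogonality}
$\Hom^\bullet(\io_*F, \io_*F') = 0$ if and only if\/~$\Hom^\bullet(F,F') = 0$;
\item
\label{it:thick}
$\thick(\io_*\io^*G) = \thick(G)$ and\/~$\thick(\io^*\io_*P) = \thick(P)$.
\end{renumerate}
\end{corollary}

\begin{proof}
\ref{it:orthogonality}
By adjunction and~\eqref{eq:counit}, the first condition says that~$\theta$ induces
isomorphisms~$\Hom(F,F'[i-2]) \cong \Hom(F,F'[i])$ for all~$i$.
As~$F$ and~$F'$ are bounded, these groups vanish for~$i \ll 0$, so this happens exactly when they all vanish.

\ref{it:thick}
Suppose a morphism~$u \colon T \to T[d]$ is nilpotent, i.e., some iterate~$u^n \colon T \to T[nd]$ is zero.
By the octahedral axiom, $\Cone(u^n) \cong T[nd] \oplus T[1]$ is an iterated extension of shifts of~$\Cone(u)$.
Hence~$\thick(\Cone(u)) = \thick(T)$.
By Lemma~\ref{lem:triangles} it remains to see that~$f \colon G \to G$ and~$\theta \colon P \to P[2]$ are nilpotent.

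Each cohomology sheaf of~$G$ is killed by a power of~$f$.
If~$f^a$ and~$f^b$ kill the outer terms of a distinguished triangle, then~$f^{a+b}$ kills the middle term,
so~$f$ is nilpotent on~$G$ by induction on the number of nonzero cohomology sheaves.
Finally, $\theta^n$ lies in~$\Hom(P,P[2n]) = \mathrm{H}^{2n}(X, P^\vee \otimes P)$.
This group is zero for~$n \gg 0$, because~$P^\vee \otimes P$ is bounded
and its cohomology is computed by the \v{C}ech complex of a finite affine cover.
\end{proof}

\section{Lifting decompositions to the divisor}
\label{sec:lifting}

In this section we construct the inverse maps and prove Theorem~\ref{thm:main}.
To a thick subcategory~$\cA \subset \Db_X(\cX)$ we attach the thick subcategory
\begin{equation*}
\io_*^{-1}\cA \coloneqq \{ F \in \Db(X) \mid \io_*F \in \cA \}.
\end{equation*}
Its perfect part is
\begin{equation}
\label{eq:perfect-part}
\Dp(X) \cap \io_*^{-1}\cA = \thick(\io^*\cA).
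\end{equation}
Indeed, Corollary~\ref{cor:divisor}\ref{it:thick} gives both inclusions:
for~$A \in \cA$ the object~$\io^*A$ is perfect and~$\io_*\io^*A \in \cA$,
while a perfect~$P$ with~$\io_*P \in \cA$ lies in~$\thick(\io^*\io_*P) \subset \thick(\io^*\cA)$.

\begin{proposition}
\label{prop:lifting}
Let~$\cT$ be either~$\Db(X)$ or~$\Dp(X)$.
If\/~$\Db_X(\cX) = \langle \cA, \cB \rangle$, then
\begin{equation*}
\cT = \langle \cT \cap \io_*^{-1}\cA,\ \cT \cap \io_*^{-1}\cB \rangle.
\end{equation*}
\end{proposition}

\begin{proof}
The two subcategories are semiorthogonal by Corollary~\ref{cor:divisor}\ref{it:orthogonality}.
Let~$\cS \subset \cT$ be the thick subcategory they generate; it contains~$\io^*\cA$ and~$\io^*\cB$ by~\eqref{eq:perfect-part}.
By Lemma~\ref{lem:generation} it is enough to show that any~$F \in \cT$ lies in~$\cS$.
Write
\begin{equation*}
B \to \io_*F \to A \to B[1],
\qquad
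A \in \cA,\ B \in \cB.
\end{equation*}
If~$\cT = \Dp(X)$, then~$F \in \thick(\io^*\io_*F) \subset \thick(\io^*A, \io^*B) \subset \cS$
by Corollary~\ref{cor:divisor}\ref{it:thick}.

Let~$\cT = \Db(X)$.
Starting from~$F_0 \coloneqq F$, we construct objects~$F_n \in \Db(X)$
and morphisms~$g_n \colon B[2n] \to \io_*F_n$ with cone~$A$.
Given~$g_n$, let~$h_n$ be the adjoint morphism and define~$F_{n+1}$ by the distinguished triangle
\begin{equation}
\label{eq:step}
\io^*B[2n] \xrightarrow{\ h_n\ } F_n \longrightarrow F_{n+1} \longrightarrow \io^*B[2n+1].
\end{equation}
We have~$g_n = \io_*(h_n) \circ \eta$, and~$\Cone(\eta) \cong B[2n+1]$ by~\eqref{eq:unit}.
The octahedral axiom for this composition gives a distinguished triangle
\begin{equation*}
B[2n+1] \to A \to \io_*F_{n+1} \to B[2n+2].
\end{equation*}
Its first arrow is zero by semiorthogonality, so
\begin{equation*}
\io_*F_{n+1} \cong A \oplus B[2n+2],
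\end{equation*}
and we let~$g_{n+1}$ be the embedding of the second summand.

Now choose~$m$ such that the cohomology of~$A$ is in degrees~$\ge m$,
and then~$n \ge 1$ such that the cohomology of~$B[2n]$ is in degrees~$< m$.
Since~$\io_*$ is exact on sheaves, it commutes with the standard truncations, and
\begin{equation*}
\io_*(\tau^{<m}F_n) \cong B[2n] \in \cB,
\qquad
\io_*(\tau^{\ge m}F_n) \cong A \in \cA.
\end{equation*}
Thus both truncations of~$F_n$ lie in~$\cS$, hence so does~$F_n$.
As~$\io^*B \in \cS$, the triangles~\eqref{eq:step} show in turn that~$F_{n-1}, \dots, F_0 = F$ lie in~$\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
In the first two steps~$\cT$ stands for either~$\Db(X)$ or~$\Dp(X)$.

\smallskip

{\bf Step 1. Pushing forward.}
Let~$\cT = \langle \cA, \cB \rangle$.
The subcategories~$\thick(\io_*\cA)$ and~$\thick(\io_*\cB)$ are semiorthogonal by Corollary~\ref{cor:divisor}\ref{it:orthogonality}.
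They generate~$\Db_X(\cX)$ as a thick subcategory,
because any object~$G$ of this category lies in~$\thick(\io_*\io^*G)$ by Corollary~\ref{cor:divisor}\ref{it:thick}, and~$\io^*G \in \cT$.
By Lemma~\ref{lem:generation} they form a semiorthogonal decomposition.

\smallskip

{\bf Step 2. Bijectivity.}
Step~1 and Proposition~\ref{prop:lifting} give maps in both directions between~$\SOD(\cT)$ and~$\SOD(\Db_X(\cX))$.
For a component~$\cA \subset \cT$ and a component~$\cA' \subset \Db_X(\cX)$ we have the tautological inclusions
\begin{equation*}
\cA \subset \cT \cap \io_*^{-1}\thick(\io_*\cA),
\qquad
\thick(\io_*(\cT \cap \io_*^{-1}\cA')) \subset \cA'.
\end{equation*}
Nested decompositions are equal, so the two maps are mutually inverse.

\smallskip

{\bf Step 3. The diagram.}
For~$\cT = \Db(X)$, Step~2 says that~$\Upsilon_{\io_*}$ is bijective with inverse~$\io_*^{-1}$.
For~$\cT = \Dp(X)$, the map of Proposition~\ref{prop:lifting} is~$\Upsilon_{\io^*}$ by~\eqref{eq:perfect-part},
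so~$\Upsilon_{\io^*}$ is well defined and bijective too.
If~$\cA$ is a component of a decomposition of~$\Db(X)$, then~$\cA = \io_*^{-1}\Upsilon_{\io_*}(\cA)$,
and~\eqref{eq:perfect-part} gives
\begin{equation*}
\Upsilon^\pf(\cA) = \Dp(X) \cap \io_*^{-1}\Upsilon_{\io_*}(\cA) = \Upsilon_{\io^*}(\Upsilon_{\io_*}(\cA)).
\end{equation*}
Hence~$\Upsilon^\pf$ is the composition of the other two bijections, which proves~\ref{it:sod}.

\smallskip

{\bf Step 4. Admissible subcategories.}
Each map in~\eqref{eq:diagram}, and each inverse map, applies one and the same operation to both components.
Such an operation takes a subcategory that occurs both as a first and as a second component
to a subcategory with the same property; that is, it preserves admissibility.
The identities of Steps~2 and~3 hold for every component, in particular for every admissible subcategory.
This proves~\ref{it:adm}.
\end{proof}

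We close with a consequence in the setting of~\cite{KS}, which is not needed above.

\begin{remark}
Suppose that~$X$ is also projective over a perfect field.
By~\cite[Corollary~6.5]{KS}, the operation~$\Upsilon^\pf$ maps the second components of decompositions of~$\Db(X)$
onto the \emph{first} components of decompositions of~$\Dp(X)$.
By Theorem~\ref{thm:main} it maps them onto the \emph{second} components.
So every component of a decomposition of~$\Dp(X)$ is admissible,
and by Step~4 the same is true for~$\Db(X)$ and~$\Db_X(\cX)$.
\end{remark}

\end{document}
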